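\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\textit{\roman*})}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Blow-up with H\"older continuous linear evolution]{Finite Time Blow-up for Defocusing Semilinear Wave Equations with H\"older Continuous Linear Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

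\begin{abstract}
For every odd $p\geqslant 11$ we construct real solutions of $\partial_t^2u-\Delta u+u^p=0$ which blow up in finite time although the linear evolution of their data is H\"older continuous in space and time. This holds in $\R^3$ and $\T^3$, and also in $\R^2$ and $\T^2$, where the equation is energy-subcritical. The solutions are not even integrable in a backward light cone. The almost sure global existence theorems of Burq--Tzvetkov, Oh--Pocovnicu, Sun--Xia and Latocca rest on a pathwise energy bound, valid when the linear evolution has regularity $s>\frac{p-3}{p-1}$. Our result shows that for these powers, unlike for $p=3$, no such bound holds for small $s>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Semilinear wave equations with bounded linear evolution}
Let $p\geqslant3$ be an odd integer, and let $U$ be $\R^d$ or $\T^d=\R^d/\Z^d$ with $d\in\{2,3\}$. We study real solutions of
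\begin{equation}\tag{SLW$_p$}\label{SLW}
\partial_t^2u-\Delta u+u^p=0,\qquad (u(0),\partial_tu(0))=(u_0,u_1).
\end{equation}
We write $\Box=\partial_t^2-\Delta$. The solution $z$ of $\Box z=0$ with the same data is called the \emph{linear evolution}. The formally conserved energy
\[
\int_U\Big(\frac{|\partial_tu|^2}2+\frac{|\nabla u|^2}2+\frac{u^{p+1}}{p+1}\Big)\,\mathrm dx
\]
is coercive. In dimension $2$ the equation is energy-subcritical for every $p$, and smooth data give global smooth solutions. In dimension $3$ it is supercritical for $p>5$, and data of finite energy give global weak solutions \cite{Str70}.

We are concerned with data of infinite energy whose linear evolution is continuous and bounded. These are the data that randomization produces at any positive regularity. Let
\[
\mathcal DG(t)=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}G(t')\,\mathrm dt',\qquad
\mathcal C_T=\{(t,x):0\leqslant t<T,\ |x|\leqslant T-t\}.
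\]

\begin{definition}
A \emph{strong solution} of \eqref{SLW} on $[0,T)\times U$, or on the cone $\mathcal C_T$, is a continuous function $u$ which is bounded on $\{t\leqslant T'\}$ for every $T'<T$ and satisfies $u=z-\mathcal D(u^p)$. The same definition applies to the truncated cones $\mathcal C_T\cap\{t\leqslant T'\}$.
\end{definition}

For $d\leqslant3$ the wave kernel is nonnegative, so that
\[
|\mathcal DG(t,x)|\leqslant\int_0^t(t-t')\sup_{|x'-x|\leqslant t-t'}|G(t',x')|\,\mathrm dt'.
\]
The contraction principle and the Gr\"onwall lemma then give the following classical facts, for every $p$.

\begin{proposition}[Local theory]\label{local}
Let $z$ be continuous, and bounded on bounded time intervals.
\begin{enumerate}
\item There is a maximal strong solution on some $[0,T^*)\times U$. It is unbounded if $T^*<\infty$.
\item Strong solutions are unique, on slabs and on cones.
\item If $u$ is a strong solution on a truncated cone and $z_n\to z$ uniformly there, then the solutions associated with $z_n$ exist there for large $n$ and converge uniformly to $u$.
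\end{enumerate}
\end{proposition}

The question of this article is whether $T^*$ can be finite.

\subsection{Previous works on probabilistic well-posedness and on blow-up}
Following Bourgain \cite{Bou96}, Burq and Tzvetkov \cite{BT08,BT14} developed the Cauchy theory of wave equations with randomized data. For $p=3$ on $\T^3$ they proved almost sure global well-posedness in $H^s\times H^{s-1}$ for all $s\geqslant0$. Their energy estimate shows that $T^*=\infty$ whenever $z$ is bounded.

For larger powers in dimension $3$ the published results need more regularity. The range $3<p<5$ was treated by L\"uhrmann and Mendelson \cite{LM16}, and by Sun and Xia \cite{SX16} for $s>\frac{p-3}{p-1}$. Oh and Pocovnicu \cite{OP16} treated $p=5$ and $s>\frac12$. Latocca \cite{Lat18}, whose article is our starting point, obtained global weak solutions for all $p>5$ and $s>\frac{p-3}{p-1}$.

The energy estimates in these works are \emph{pathwise}. Randomness serves to show that certain norms of $z$ and $\partial_tz$ are finite, and a deterministic argument then bounds the energy of $u-z$. On $\T^3$, for instance, the norms used in \cite{Lat18} are finite as soon as $z$ is H\"older continuous with exponent $s>\frac{p-3}{p-1}$. One may therefore ask whether a better energy estimate would reach every $s>0$, as it does for $p=3$.

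In the opposite direction, \eqref{SLW} is ill-posed below the scaling regularity \cite{CCT03,Leb05,ST20}. That instability is instantaneous, and Proposition~\ref{local} excludes it in the present class. Blow-up from smooth data is known for suitable defocusing systems \cite{Tao16}, for complex solutions in dimension $d\geqslant4$ \cite{SWZ24}, and for real solutions in high dimension \cite{CIP26} and in every dimension $d\geqslant4$ for large $p$ \cite{SWZ26}. For the Schr\"odinger equation see \cite{MRRS22}, and the preprint \cite{OAI26}, where blow-up on $\T^{12}$ has positive probability. All of these results concern energy-supercritical equations. We know of no earlier example with $T^*<\infty$ in Proposition~\ref{local}.

\subsection{Main results and notations}

\subsubsection{Statement of the main results}

\begin{theorem}\label{main}
Let $p\geqslant11$ be odd. There is $s_0=s_0(p)>0$ such that, for $U=\R^2$, $\T^2$, $\R^3$ or $\T^3$, there exist $T\in(0,\frac14)$ and real compactly supported data $(u_0,u_1)$ with the following properties.
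\begin{enumerate}
\item The linear evolution $z$ belongs to $C^{s_0}([-R,R]\times U)$ for every $R$. Moreover
\[
(z,\partial_tz)\in C(\R,W^{s,q}\times W^{s-1,q})\qquad\text{for all }s<s_0,\ 2\leqslant q\leqslant\infty .
\]
\item Equation \eqref{SLW} has a strong solution $u$ on $\mathcal C_T$, and
\[
0<\limsup_{t\to T}\,(T-t)^5\inf_{|x|\leqslant T-t}|u(t,x)|<\infty,\qquad
\int_{\mathcal C_T}|u|\,\mathrm dx\,\mathrm dt=\infty .
\]
\end{enumerate}
In particular $T^*\leqslant T$.
\end{theorem}

For these data the compactness method cannot produce a weak solution.

\begin{corollary}\label{corweak}
Let $U=\T^2$ or $\T^3$. The data of Theorem~\ref{main} can be chosen to depend only on $(x_1,x_2)$, and then the following holds.
\begin{enumerate}
\item Equation \eqref{SLW} has no distributional solution depending only on $(t,x_1,x_2)$ such that $u-z\in L^\infty((0,T),H^1)$.
\item The mollified data give global smooth solutions $u_n$, and $\|u_n\|_{L^1((0,T)\times U)}\to\infty$.
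\end{enumerate}
\end{corollary}

Discarding a set of probability zero does not restore the pathwise bound. Recall that the Gaussian randomization of a pair of real distributions on $\T^d$ multiplies their Fourier coefficients by standard Gaussian variables, which are independent up to the symmetry that keeps the result real.

\begin{corollary}\label{corproba}
Let $p\geqslant11$ be odd, $U=\T^2$ or $\T^3$, and $0<s<\min(s_0,s')$. Let $\mu$ be the law of the Gaussian randomization of a pair in $H^{s'}\times H^{s'-1}$ with no vanishing Fourier coefficient. There is $R$ such that, for every $A$, the following event has positive $\mu$-measure: $\|z\|_{C^s([0,1]\times U)}\leqslant R$, and the solution exists on a truncation of $\mathcal C_T$ on which its $L^1$ norm exceeds $A$.
\end{corollary}

\begin{remark}
We list what is not proved. The blow-up data are specially chosen, and we do not show that blow-up has positive probability for any of the measures in \cite{Lat18}. Almost sure global existence may thus hold for small $s$, but a proof would have to use more about $z$ than its size in the spaces above. The exponent $s_0$ is very small, and we have not optimized it. Our method does not reach $p\leqslant9$, and says nothing about smooth data in dimension $3$. Finally, a singularity may form outside $\mathcal C_T$ before time $T$.
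\end{remark}

\subsubsection{General notation}
From now on $p\geqslant11$ is odd, and
\[
\alpha=\frac2{p-1},\qquad \beta=\frac{5p-7}2,\qquad r_j=2^{-j},\qquad I_j=[r_{j+1},r_j].
\]
Thus $\beta\geqslant24$ is an integer and $\alpha(\beta+1)=5$. We write $A\lesssim B$ if $A\leqslant CB$, and $A\simeq B$ if also $B\lesssim A$. Implicit constants never depend on $j$, nor on the large integer $J$ below, which is chosen last.

The construction takes place in $\R^{1+2}$, with points $X=(t,x)$. We reverse time, so that the singularity is at the origin, and set
\[
\Gamma=\{|x|\leqslant t\leqslant r_J\},\qquad \Gamma_j=\{|x|\leqslant t,\ t\in I_j\}.
\]
A \emph{free wave} is a solution of $\Box z=0$ on $\R^{1+2}$. The space $H^{-2}$ is always the space-time Sobolev space $H^{-2}(\R^{1+2})$. The forward and backward fundamental solutions are
\[
E(t,x)=\frac{\one_{|x|<t}}{2\pi\sqrt{t^2-|x|^2}},\qquad \check E(X)=E(-X).
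\]

\subsection{Outline of the paper, heuristic arguments}

\subsubsection{Feeding an oscillator}
We look for $u=v(t)+z+w$ in $\Gamma$, where $v$ is large, $z$ is a small free wave of very high frequency, and $w$ is negligible. Suppose that on small scales the values of $z$ are distributed like a Gaussian variable of variance $t+\Re(e^{2iNt}h)$, with $N$ very large. Averaging $(v+z)^p$ then gives an ordinary differential equation for $v$, which contains a multiple of $|h|^2v^{p-4}$.

An oscillation of $v$ of amplitude $A$ has frequency about $A^{(p-1)/2}$. If $|h|^2$ is kept in resonance with it, then $A$ grows at the relative rate $|h|^2A^{(p-9)/2}$. For $p>9$ this leads to blow-up, even if $h$ tends to zero. Forcing a superlinear oscillator in this way is an old idea; see Littlewood \cite{Lit66} and Coffman and Ullrich \cite{CU67}.

\subsubsection{Producing the variance}
The term $\Re(e^{2iNt}h)$ comes from correlations between waves travelling in opposite directions. The waves used at times $t\simeq r_j$ are supported where $t\pm\omega\cdot x\simeq r_j$, for a few unit vectors $\omega$. They leave the cone long before the frequency of $v$ reaches theirs. The averaged effect of fast oscillations is familiar from nonlinear geometric optics \cite{JMR95} and from backreaction in general relativity \cite{HL24}.

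\subsubsection{Removing the error}
We cannot treat $w$ by a stability estimate, since the potential $pv^{p-1}$ may amplify it at each oscillation of $v$. Instead, a small change of $h$ creates a force that cancels the low frequencies of $pv^{p-1}w$. The remaining high frequencies are harmless, because the wave kernel is smoothing. The change of $h$ is found together with $w$ by a fixed point argument, and it is encoded in the initial data. Using high frequencies as a control recalls \cite{AS05} and convex integration \cite{DS09}. Here, however, the solution stays in a class where uniqueness holds.

\subsubsection{Organization of the paper}
Section~\ref{secode} constructs $v$ and $h$, and Section~\ref{secproba} constructs $z$. Theorem~\ref{main} is proved in Section~\ref{secproof} and the corollaries in Section~\ref{seccor}. Appendix~\ref{app} contains the estimates on $E$ and on the $H^{-2}$ norm.

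\section{The averaged equation}\label{secode}

\subsection{The averaged nonlinearity}
Define the polynomials
\[
\Psi(\kappa,v)=\sum_{0\leqslant2k<p}\binom p{2k}(2k-1)!!\,\kappa^kv^{p-2k},\qquad
\Phi(\kappa,\rho,v)=\frac1{2\pi}\int_0^{2\pi}\Psi(\kappa+\sqrt\rho\cos\vartheta,v)\,\mathrm d\vartheta .
\]
If $Z$ is a centered Gaussian variable of variance $\kappa$, then $\EE(v+Z)^p=\Psi(\kappa,v)$. The polynomial $\Phi$ is odd in $v$, has nonnegative coefficients, and satisfies
\begin{equation}\label{homog}
\Phi(\lambda^2\kappa,\lambda^4\rho,\lambda v)=\lambda^p\Phi(\kappa,\rho,v),\qquad
\Phi(0,0,v)=v^p,\qquad \partial_\rho\Phi(0,0,v)=c_pv^{p-4},
\end{equation}
with $c_p=\frac32\binom p4$. In particular
\begin{equation}\label{lower}
|\partial_\rho\Phi(\kappa,\rho,v)|\geqslant c_p|v|^{p-4}\qquad\text{for }\kappa,\rho\geqslant0.
\end{equation}

We prescribe the zeros of $v$ through a phase $\theta\in C^1((0,\frac12])$. It is defined by requiring that $\theta(\frac12)=0$, that $\theta'(r_j)=r_j^{-\beta-1}$, and that $\theta'$ be affine on each $I_j$. Thus $\theta$ is quadratic on each $I_j$, a fact used in Section~\ref{secproba}. For negative integers $n$ put
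\[
t_n=\theta^{-1}(n),\qquad \tau_n=t_{n+1}-t_n,
\]
with $t_0=\frac12$. Since $\int_{I_j}\theta'=2^{j\beta-2}(1+2^{\beta+1})$ is an integer for $j\geqslant1$, each $r_j$ is one of the $t_n$. The interval $I_j$ is divided into $\simeq r_j^{-\beta}$ intervals $[t_n,t_{n+1}]$, of length $\tau_n\simeq r_j^{\beta+1}$.

\begin{proposition}[Blow-up for the averaged equation]\label{ode}
There exist $J_0$, a real function $v\in C^1((0,r_{J_0}])$ and a function $h=h_0+h_1e^{2\pi i\theta}$, where $h_0>0$ and $h_1\in\mathbb C$ are constant on each $(t_n,t_{n+1})$, such that
\begin{equation}\label{avg}
v''+\Phi(t,|h|^2,v)=0
\end{equation}
away from the $t_n$. On $I_j$, for $j\geqslant J_0$, they satisfy:
\begin{enumerate}
\item $h_0\simeq r_j^{3/2}$, $|h_1|\leqslant h_0/2$, and the total variations of $h_0$ and $h_1$ are $\lesssim r_j^{3/2}$;
\item $|v(t)|\simeq r_j^{-\beta-6}\min_n|t-t_n|$;
\item $|v^{(k)}|\lesssim_k r_j^{-5-k(\beta+1)}$ away from the $t_n$, for every $k\geqslant0$.
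\end{enumerate}
\end{proposition}

The proof relies on the following description of one half-oscillation. Let $Y_0$ be the positive solution of $Y_0''+Y_0^p=0$ on $(0,1)$ with $Y_0(0)=Y_0(1)=0$.

\begin{lemma}\label{half}
There are smooth functions $S(\kappa,\rho)\in\R$ and $\nu(\kappa,\rho,e,e',\Delta)\in\mathbb C$, defined near the origin, with $S(0,0)=Y_0'(0)$ and with $\nu=0$ when $e=\Delta=0$, such that the solution of
\begin{equation}\label{scaled}
Y''+\Phi\Big(\kappa+ex,\ \rho+\Re\big(\nu\exp\big(2\pi i(x+e'x(x-1))\big)\big),\ Y\Big)=0
\end{equation}
with $Y(0)=0$ and $Y'(0)=S$ exists on $[0,1]$ and satisfies $Y(1)=0$ and $Y'(1)=-S-\Delta$.
\end{lemma}

We first deduce the proposition from the lemma.

\subsection{Construction of the oscillator}

\begin{proof}[Proof of Proposition~\ref{ode}]
For $[t_n,t_{n+1}]\subset I_j$ with $j$ large, set
\[
\kappa_n=\tau_n^{2\alpha}t_n,\quad \rho_n=\tau_n^{4\alpha}t_n^3,\quad e_n=\tau_n^{2\alpha+1},\quad e_n'=\tfrac12\tau_n^2\,\theta''|_{I_j},
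\]
\[
S_n=S(\kappa_n,\rho_n),\qquad \Delta_n=\tau_n^{\alpha+1}\big(S_{n+1}\tau_{n+1}^{-\alpha-1}-S_n\tau_n^{-\alpha-1}\big).
\]
Let $\|a\|_j$ be the supremum plus the total variation of a sequence $(a_n)$ over these indices. This norm is submultiplicative, and smooth functions of sequences of small norm have bounded norm. The sequences $\kappa_n,\rho_n,e_n,e_n'$ are monotone on this range. Hence, with $\delta=r_j^\beta$,
\[
\|\kappa\|_j+\|\rho\|_j\lesssim r_j,\qquad \|1/\rho\|_j\lesssim r_j^{-23},\qquad \|e\|_j+\|e'\|_j\lesssim\delta .
\]

We also have $\|\Delta\|_j\lesssim\delta$. Indeed $t_n=r_j\,q^{-1}(\delta(n-\theta(r_j)))$, where $q$ is a fixed quadratic polynomial with $q'>0$ on $[\frac12,1]$. The first and second differences of $t_n/r_j$ and of $\tau_n/r_j^{\beta+1}$ are therefore $O(\delta)$ and $O(\delta^2)$ respectively, as long as the intervals involved lie in $I_j$. The bound on first differences also holds across the endpoints of $I_j$, because $\theta'$ is continuous and $|\theta''|\lesssim r_j^{-\beta-2}$ there. So $|\Delta_n|\lesssim\delta$, and $|\Delta_{n+1}-\Delta_n|\lesssim\delta^2$ for all but $O(1)$ of the $O(\delta^{-1})$ indices.

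Let $\nu_n=\nu(\kappa_n,\rho_n,e_n,e_n',\Delta_n)$ and $\zeta_n=\nu_n/\rho_n$. The function $\nu$ is a linear combination of $e$ and $\Delta$ with smooth coefficients. Thus $\|\nu\|_j\lesssim\delta$ and
\[
\|\zeta\|_j\lesssim r_j^{\beta-23}\leqslant r_j.
\]
This is the step that requires $p\geqslant11$. On $(t_n,t_{n+1})$ define
\[
h_0=t_n^{3/2}a_n,\qquad h_1=t_n^{3/2}\frac{\zeta_n}{2a_n},\qquad\text{where } a_n=\Big(\frac{1+\sqrt{1-|\zeta_n|^2}}2\Big)^{1/2}.
\]
Then (\textit i) holds for large $j$, and $|h|^2=t_n^3\big(1+\Re(\zeta_ne^{2\pi i\theta})\big)$.

Let $Y_n$ be the solution of \eqref{scaled} with these parameters, and put
\[
v(t_n+\tau_nx)=(-1)^n\tau_n^{-\alpha}Y_n(x),\qquad0\leqslant x\leqslant1 .
\]
We have $\theta(t_n+\tau_nx)=n+x+e_n'x(x-1)$ and $\alpha p=\alpha+2$, so \eqref{homog} turns \eqref{scaled} into \eqref{avg}. By the choice of $\Delta_n$, both one-sided derivatives of $v$ at $t_{n+1}$ equal $(-1)^{n+1}S_{n+1}\tau_{n+1}^{-\alpha-1}$. Hence $v$ is $C^1$. Finally $Y_n\to Y_0$ in $C^\infty([0,1])$ as $n\to-\infty$, and $Y_n$ vanishes at both ends. Therefore $Y_n(x)\simeq x(1-x)$. Since $\tau_n^{-\alpha}\simeq r_j^{-5}$, this gives (\textit{ii}) and (\textit{iii}).
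\end{proof}

\begin{proof}[Proof of Lemma~\ref{half}]
Consider first the autonomous equation $Y''+\Phi(\kappa,\rho,Y)=0$ with $Y(0)=0$. For $\kappa=\rho=0$ it has the solutions $\lambda^\alpha Y_0(\lambda x)$, where $Y_0$ is continued past $1$. Since $Y_0'(1)\neq0$, the value $Y(1)$ has nonzero derivative with respect to $Y'(0)$. The implicit function theorem gives a slope $S(\kappa,\rho)$ for which $Y(1)=0$. By conservation of energy, $Y'(1)=-S$. Thus $\nu=0$ solves the problem when $e=\Delta=0$.

By the implicit function theorem again, it suffices to show that at the origin the differential of $\nu\mapsto(Y(1),Y'(1))$ is injective. This differential is $(\dot Y(1),\dot Y'(1))$, where
\[
\dot Y''+pY_0^{p-1}\dot Y=-c_pY_0^{p-4}\Re(\nu e^{2\pi ix}),\qquad \dot Y(0)=\dot Y'(0)=0 .
\]
Put $\bar x=x-\frac12$ and $G=Y_0^{p-3}$. The function $G$ is even in $\bar x$, decreasing in $|\bar x|$, and zero at both ends. Write $\Re(\nu e^{2\pi ix})=a\cos2\pi\bar x+b\sin2\pi\bar x$.

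If the differential vanishes, then the right-hand side is orthogonal to the homogeneous solutions $Y_0'$ and $\alpha Y_0+\bar xY_0'$. These are odd and even in $\bar x$ respectively. The first condition reads $b\int G'\sin2\pi\bar x=0$. The integral is negative, so $b=0$. After an integration by parts, the second condition reads
\[
a\left[\Big(\alpha-\frac1{p-3}\Big)\int_0^1G\cos2\pi\bar x\,\mathrm dx+\frac{2\pi}{p-3}\int_0^1G\,\bar x\sin2\pi\bar x\,\mathrm dx\right]=0 .
\]
Here $\alpha>\frac1{p-3}$. The first integral equals $-\frac1{2\pi}\int G'\sin2\pi\bar x>0$, and the second is also positive. Hence $a=0$.
\end{proof}

\section{Probabilistic estimates}\label{secproba}

We now realize \eqref{avg}, and all its small perturbations, by free waves. Let $\mathcal B_j$ be the set of real functions $b_j$ on $\R^{1+2}$ which are supported in $\Gamma_j$ and satisfy $\|b_j\|_{W^{8,\infty}}\leqslant r_j^2$. We give $\mathcal B_j$ the uniform topology, and $\mathcal B=\prod_{j\geqslant J}\mathcal B_j$ the product topology.

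\begin{proposition}[Realization by free waves]\label{real}
Let $D\geqslant1$. There is $s\in(0,\frac14)$ such that, for every large $J$, one can associate with each $b\in\mathcal B$ a real free wave $z[b]$ so that:
\begin{enumerate}
\item $z[b]$ is $C^s$ on bounded time intervals and is supported in $\{|x|\leqslant\frac16+|t|\}$;
\item $|z[b]|\leqslant1$ on $\Gamma$, and $b\mapsto z[b]$ is continuous from $\mathcal B$ to $C(\Gamma)$;
\item for all $b\in\mathcal B$ and $j\geqslant J$,
\[
\big\|\one_{\Gamma_j}\big((v+z[b])^p-\Phi(t,|h+b_j|^2,v)\big)\big\|_{H^{-2}}\leqslant r_j^D .
\]
\end{enumerate}
\end{proposition}

We fix the parameters
\[
B=D+5p+1,\qquad K_j=r_j^{-2B},\qquad L_j=r_j^{-B'},\qquad N_j=L_j^{90},
\]
where $B'$ is sufficiently large in terms of $D$ and $p$. In this section implicit constants may depend on $D$ and $B'$, but not on $b$.

\subsection{The probabilistic setting}

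\subsubsection*{Directions and phases}
We use four unit vectors $\omega=(\cos\vartheta,\sin\vartheta)$. Those with $\vartheta=\pm\frac\pi4$ form the set $\mathcal A_0$, and those with $\vartheta=\pm\frac\pi6$ form the set $\mathcal A_1$. Each of them gives coordinates
\[
\sigma_\omega^\pm=t\mp\omega\cdot x,\qquad y_\omega=\omega^\perp\cdot x,\qquad\text{in which}\quad\Box=4\partial_{\sigma^+}\partial_{\sigma^-}-\partial_y^2 .
\]
Let $\theta_j$ be the quadratic polynomial equal to $\theta$ on $I_j$, and let $\gamma_j$ be the coefficient of $t^2$ in $2\pi\theta_j$. Set
\[
P_{j,0}=2\gamma_j(x_1^2-x_2^2),\qquad P_{j,1}=P_{j,0}+2\pi\theta_j(t).
\]
Since $(\omega\cdot\nabla)^2P_{j,0}=4\gamma_j\cos2\vartheta$, we have $(\partial_t^2-(\omega\cdot\nabla)^2)P_{j,l}=0$ for $\omega\in\mathcal A_l$ and $l=0,1$. So $P_{j,l}$ has no term in $\sigma_\omega^+\sigma_\omega^-$. For $\omega\in\mathcal A_l$ and $k\in\R^3$ we may therefore write
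\begin{equation}\label{split}
P_{j,l}(X)+k\cdot X/r_j=P^+(\sigma_\omega^+,y_\omega)+P^-(\sigma_\omega^-,y_\omega),
\end{equation}
where $P^\pm$ are real quadratic polynomials with coefficients $O(r_j^{-\beta-2}\langle k\rangle)$.

\subsubsection*{Cutoffs}
By compactness there is $c_0\in(0,1)$ such that $\max_{\omega\in\mathcal A_l}(t-|\omega\cdot x|)\geqslant c_0$ on $\Gamma_0$, for $l=0,1$. Take a nonnegative $\phi_0\in C_c^\infty(0,\infty)$ which is positive on $[c_0,2]$, and put $\phi(\sigma)=\sigma^{1/2}\phi_0(\sigma)(\sum_{m\in\Z}\phi_0(2^m\sigma)^2)^{-1/2}$, extended by zero. Then
\begin{equation}\label{partition}
\sum_{j\in\Z}r_j\,\phi(\sigma/r_j)^2=\sigma\qquad\text{for }\sigma\geqslant0,
\end{equation}
and the functions $m_l=\sum_{\omega\in\mathcal A_l}\phi(\sigma_\omega^+)\phi(\sigma_\omega^-)$ are positive on $\Gamma_0$.

Fix $j_0$ with $\operatorname{supp}\phi\subset(2^{2-j_0},2^{j_0-2})$, and let $Q=(-2^{j_0}\pi,2^{j_0}\pi)^3$. This cube contains $\{|x|\leqslant t\}\cap\operatorname{supp}m_l$. Choose $\chi_l\in C_c^\infty(Q)$ with $\chi_lm_l=1$ on $\Gamma_0$.

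\subsubsection*{Amplitudes}
For $j\geqslant J$ define
\[
f_{j,0}(X)=r_j^{-1}\chi_0(X)\,(\one_{I_j}h_0+b_j)(r_jX),\qquad
f_{j,1}(X)=r_j^{-1}\chi_1(X)\,(\one_{I_j}h_1)(r_jX).
\]
For $J-j_0\leqslant j<J$ put $f_{j,l}=0$. On $\Gamma$, and for $j\geqslant J$, we have
\begin{equation}\label{target}
r_j\sum_{l=0,1}e^{iP_{j,l}(X)}(m_lf_{j,l})(X/r_j)=\one_{I_j}(t)\,e^{iP_{j,0}}(h+b_j).
\end{equation}

Expand $f_{j,l}=\sum_ka_{j,l,k}e^{ik\cdot X}$ on $Q$, where $k=(k_0,k')\in2^{-j_0}\Z^{1+2}$. By Proposition~\ref{ode}~(\textit i), for $b=0$ the function $f_{j,l}$ is the product of $\chi_l$ and a function of $t$ whose supremum and total variation are $O(r_j^{1/2})$. Hence
\begin{equation}\label{coef}
|a_{j,l,k}[0]|\lesssim r_j^{1/2}\langle k_0\rangle^{-1}\langle k'\rangle^{-8},\qquad
|a_{j,l,k}[b]-a_{j,l,k}[0]|\lesssim r_j\langle k\rangle^{-8}.
\end{equation}
Let $\tilde f_{j,l}$ be the partial sum over $|k|\leqslant K_j$. Since $r_j^{1/2}\log K_j\to0$, for large $J$ we get
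\begin{equation}\label{wiener}
\sum_{|k|\leqslant K_j}|a_{j,l,k}|\leqslant\frac18,\qquad \|f_{j,l}-\tilde f_{j,l}\|_{L^2(Q)}\lesssim K_j^{-1/2}=r_j^B .
\end{equation}

\subsubsection*{Random waves}
For each $j\geqslant J-j_0$, $l\in\{0,1\}$ and $\omega\in\mathcal A_l$ we form a list of \emph{blocks}. Each block $\iota$ has two amplitudes $\lambda_\iota^\pm$ and two phases $P_\iota^\pm$.
\begin{itemize}
\item There is one block for each $|k|\leqslant K_j$. Its phases are given by \eqref{split}. With $a=a_{j,l,k}$, its amplitudes are $\lambda^+=|a|^{1/2}$ and $\lambda^-=a|a|^{-1/2}$, both being zero if $a=0$.
\item There are two further blocks with $P^\pm=0$. Their amplitudes $(\lambda^+,\lambda^-)$ are $(\lambda_*,0)$ and $(0,\lambda_*)$, where $\lambda_*=(\frac14-\sum_{|k|\leqslant K_j}|a_{j,l,k}|)^{1/2}$.
\end{itemize}
For fixed $j$ and $\omega$ there are $O(K_j^3)$ blocks, and
\begin{equation}\label{quarter}
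\sum_\iota|\lambda_\iota^+|^2=\sum_\iota|\lambda_\iota^-|^2=\frac14 .
\end{equation}
Only the amplitudes depend on $b$, and they depend on it continuously.

Let $g_{\iota,n}$ be independent standard complex Gaussian variables, indexed by all the blocks and by $n\in\Z$, with $\EE|g_{\iota,n}|^2=1$. Take a real $\psi\in C_c^\infty(-1,1)$ with $\sum_n\psi(y-n)^2=1$, and put
\[
\xi_\iota(y)=\sum_{n\in\Z}g_{\iota,n}\psi(y-n).
\]
Each $\xi_\iota(y)$ is a standard complex Gaussian variable. Values at distance at least $2$ involve disjoint sets of the $g_{\iota,n}$. Take a real $\eta\in C_c^\infty(-\frac1{10},\frac1{10})$ equal to $1$ near $0$. For a block attached to $(j,\omega)$, set
\[
A_\iota^\pm=r_j^{1/2}\lambda_\iota^\pm\,\phi(\sigma_\omega^\pm/r_j)\,e^{i(N_j\sigma_\omega^\pm+P_\iota^\pm)},\qquad
Z_\iota=\eta(y_\omega)\Re\big[\xi_\iota(L_jy_\omega)\big(A_\iota^++\overline{A_\iota^-}\big)\big].
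\]
Let $Z_j$ be the sum of the $Z_\iota$ over all blocks with index $j$, and let $Z=\sum_{j\geqslant J-j_0}Z_j$. This sum is finite at each point. Since $\sigma_\omega^\pm\leqslant2r_j$ on $\Gamma_j$, only the $Z_m$ with $m\geqslant j-j_0$ can be nonzero on $\Gamma_j$.

\subsection{Estimates for the random waves}

\begin{lemma}[Variance]\label{variance}
For $b\in\mathcal B$ and $X\in\Gamma$, the variable $Z(X)$ is a centered Gaussian whose variance satisfies $\kappa(X)\lesssim1$. For $j\geqslant J$,
\[
\big\|\kappa-t-\Re\big(e^{i(2N_jt+P_{j,0})}(h+b_j)\big)\big\|_{L^1(\Gamma_j)}\lesssim r_j^B .
\]
\end{lemma}

\begin{proof}
On $\Gamma$ we have $\eta(y_\omega)=1$ and $\sigma_\omega^\pm\geqslant0$. The $Z_\iota(X)$ are independent centered Gaussians with variances
\[
\tfrac12|A_\iota^+|^2+\tfrac12|A_\iota^-|^2+\Re(A_\iota^+A_\iota^-).
\]
By \eqref{quarter} and \eqref{partition}, the first two terms add up to $\frac18(\sigma_\omega^++\sigma_\omega^-)=\frac t4$ for each of the four vectors $\omega$. Using \eqref{split} and $\lambda^+\lambda^-=a_{j,l,k}$ for the last term, we find
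\[
\kappa=t+\sum_{m\geqslant J}\Re(e^{2iN_mt}H_m),\qquad H_m(X)=r_m\sum_{l=0,1}e^{iP_{m,l}(X)}(m_l\tilde f_{m,l})(X/r_m).
\]
On $\Gamma_j$ only the terms with $|m-j|\leqslant j_0$ can be nonzero. The lemma now follows from \eqref{target} and \eqref{wiener}.
\end{proof}

Let $W_j$ be the solution of $\Box W_j=\Box Z_j$ with zero data at $t=0$.

\begin{lemma}[Size]\label{size}
Let $j\geqslant J-j_0$. With probability at least $1-r_j$, for all $b\in\mathcal B$ and $R\geqslant1$,
\[
\|Z_j\|_{L^\infty}\leqslant r_j^{1/3},\qquad\|\nabla_{t,x}Z_j\|_{L^\infty}\leqslant N_j^2,\qquad
\|W_j\|_{C^{1/4}(\{|t|\leqslant R\})}\lesssim_RL_j^{-1}.
\]
Moreover $W_m$ vanishes on $\Gamma_j$ if $m<j-j_0$.
\end{lemma}

\begin{proof}
Only $O(K_j^3L_j)$ of the $g_{\iota,n}$ occur in $Z_j$. Outside an event of probability $O(K_j^3L_je^{-j^2})$ they are all bounded by $j$, and we assume this. The gradient bound follows.

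The function $Z_j$ is a sum of eight terms. Each depends only on one pair $(\sigma_\omega^\pm,y_\omega)$ and is supported where this pair lies in $[-1,1]^2$. For $b=0$, each term is at each point a Gaussian variable of variance $O(r_j)$, by \eqref{quarter}. Outside an event of probability $O(N_j^6e^{-cj^2})$, all eight are therefore bounded by $jr_j^{1/2}$ on an $N_j^{-3}$-net of $[-1,1]^2$. The gradient bound, which holds for each term, gives $\|Z_j[0]\|_{L^\infty}\lesssim jr_j^{1/2}$.

The maps $a\mapsto|a|^{1/2}$ and $a\mapsto a|a|^{-1/2}$ are $\frac12$-H\"older. So \eqref{coef} and \eqref{wiener} give
\[
\sum_\iota|\lambda_\iota^\pm[b]-\lambda_\iota^\pm[0]|\lesssim r_j^{1/2},
\]
and hence $\|Z_j[b]-Z_j[0]\|_{L^\infty}\lesssim jr_j$ for all $b$. This proves the first bound for large $J$.

On each of the eight terms, $\Box$ acts as $-\partial_y^2$. Thus $\Box Z_j$ is a sum of eight functions $\Re(c\,e^{iN_j\sigma_\omega^\pm})$ with $\|c\|_{W^{1,\infty}}\lesssim jK_j^3L_j^3\leqslant L_j^4$. By Lemma~\ref{weak}~(\textit{ii}), its restriction to $\{0\leqslant t\leqslant R\}$ or to $\{-R\leqslant t\leqslant0\}$ has $H^{-2}$ norm $O_R(L_j^4/N_j)$. Lemma~\ref{kernel} then bounds $W_j$ by $O_R(L_j^4N_j^{-1/18})=O_R(L_j^{-1})$.

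Finally, each $\sigma_\omega^\pm$ is nondecreasing in future causal directions. So for $t\geqslant0$ the support of $W_m$ lies in the union of the half-spaces $\{\sigma_\omega^\pm\geqslant2^{2-j_0}r_m\}$. These do not meet $\Gamma_j$ if $m<j-j_0$.
\end{proof}

Put $Z^{(j)}=\sum_{j-j_0\leqslant m\leqslant Bj}Z_m$.

\begin{lemma}[Law of large numbers]\label{lln}
Let $j\geqslant J$. With probability at least $1-r_j$,
\[
\sup_{b\in\mathcal B}\big\|\one_{\Gamma_j}\big((v+Z^{(j)})^p-\EE(v+Z^{(j)})^p\big)\big\|_{H^{-2}}\leqslant r_j^{D+1},
\]
where the expectation is taken with $b$ fixed.
\end{lemma}

\begin{proof}
The function $Z^{(j)}$ is linear in the amplitudes and their conjugates, of which there are $O(r_j^{-6B^2})$. Expand $(v+Z^{(j)})^p$ into $O(r_j^{-6pB^2})$ terms. Each term is a product of amplitudes, of modulus at most $1$, and of a random function $\Pi$ which does not depend on $b$.

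Each of the $p$ factors of $\Pi$ is either $v$, or a bounded deterministic function times some $\xi_\iota(L_my_\omega)$ or its conjugate. Thus $\EE|\Pi(X)|^2\lesssim r_j^{-10p}$ on $\Gamma_j$. Moreover $\Pi(X)$ and $\Pi(X')$ are independent if $|y_\omega(X-X')|\geqslant2/L_{j-j_0}$ for all four $\omega$. By Lemma~\ref{weak}~(\textit{iii}),
\[
\EE\sum_\Pi\|\one_{\Gamma_j}(\Pi-\EE\Pi)\|_{H^{-2}}\lesssim r_j^{-6pB^2-5p}L_j^{-1/2}.
\]
For large $B'$ and $J$ this expectation is at most $r_j^{D+2}$. The sum dominates the supremum in the statement, so the Markov inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{real}]
For large $J$, the exceptional events in Lemmas~\ref{size} and~\ref{lln} have total probability less than $1$. Fix one sample outside all of them, and set
\[
z[b]=\sum_{j\geqslant J-j_0}(Z_j-W_j).
\]
By interpolation, $\|Z_j\|_{C^s}\lesssim r_j^{(1-s)/3}N_j^{2s}$. This is summable for $s=1/(1000B')$. The series therefore converges in $C^s$ on bounded time intervals, uniformly in $b$, and its sum is a free wave. Each term depends continuously on $b$, through finitely many amplitudes. Together with finite speed of propagation, this gives (\textit i) and (\textit{ii}) for large $J$.

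For (\textit{iii}) we modify $(v+z[b])^p$ on $\Gamma_j$ in four steps. Each step costs $O(r_j^{D+1})$ in $H^{-2}$. We use $|v|\lesssim r_j^{-5}$ and $\|\cdot\|_{H^{-2}}\lesssim\|\cdot\|_{L^1}$.

\emph{Step 1.} We replace $z[b]$ by $Z$. By Lemma~\ref{size} they differ by $O(L_j^{-1})$ on $\Gamma_j$.

\emph{Step 2.} We replace $(v+Z)^p$ by its expectation $\Psi(\kappa,v)$. On $\Gamma_j$ we have $Z=Z^{(j)}$ except where some $\sigma_\omega^\pm$ is $O(r_j^B)$. This is a deterministic set of measure $O(r_j^B)$, and it contributes $O(r_j^{B-5p})=O(r_j^{D+1})$. Lemma~\ref{lln} controls the rest.

\emph{Step 3.} We replace $\kappa$ by $t+\Re(e^{2iN_jt}H)$, where $H=e^{iP_{j,0}}(h+b_j)$. By Lemma~\ref{variance} this costs $O(r_j^{B-5p})$.

\emph{Step 4.} By the definition of $\Phi$,
\[
\Psi\big(t+\Re(e^{2iN_jt}H),v\big)=\Phi(t,|h+b_j|^2,v)+\sum_{0<|m|<p}c_m\,e^{2imN_jt},
\]
where the $c_m$ are polynomials in $t,H,\overline H,v$. On each of the $O(r_j^{-\beta})$ convex sets $\Gamma_j\cap\{t_n<t<t_{n+1}\}$ they have $W^{1,\infty}$ norm $O(r_j^{-C})$, with $C=C(p)$. By Lemma~\ref{weak}~(\textit{ii}), dropping the sum costs $O(r_j^{-C-\beta}N_j^{-1})$.

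For large $J$ the total is at most $r_j^D$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secproof}

\subsection{The fixed point argument}

\begin{proposition}\label{fixed}
There is $D=D(p)$ such that, for large $J$, one can find $b\in\mathcal B$ and $w\in C(\Gamma)$ with $|w|\leqslant1$ and the following property. If $u=v+z[b]+w$ and $F_j=\one_{\Gamma_j}(u^p+v'')$, then
\[
w=-\sum_{j\geqslant J}E*F_j\quad\text{on }\Gamma .
\]
Moreover $\sum_jE*F_j$ and $\sum_j\check E*F_j$ converge in $C^{1/4}$ on bounded time intervals.
\end{proposition}

\begin{proof}
Let $D_0\geqslant3(5p+1)$ be a constant, fixed in Step~1 in terms of $p$. Apply Proposition~\ref{real} with $D=18(D_0+5p+1)$. Let $\mathcal K$ be the set of pairs $(w,b)\in C(\Gamma)\times\mathcal B$ such that
\[
|w(t,x)|\leqslant t^{D_0},\qquad\|w\|_{C^{1/4}(\Gamma)}\leqslant1,\qquad\|b_j\|_{W^{8,\infty}}\leqslant r_j^{2D_0/3}\quad(j\geqslant J).
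\]
By the theorems of Ascoli and Tychonoff, $\mathcal K$ is a compact convex subset of the locally convex space $C(\Gamma)\times\prod_jC(\Gamma_j)$. We define a map $(w,b)\mapsto(w^+,b^+)$ on $\mathcal K$, writing $z=z[b]$.

\medskip
\emph{Step 1: the new control.} Set
\[
G_j=\one_{\Gamma_j}\big((v+z+w)^p-(v+z)^p\big),\qquad\text{so that}\quad\|G_j\|_{L^\infty}\lesssim r_j^{D_0-5p}.
\]
Let $\varepsilon_j=r_j^{18(5p+1)+\beta}$; note that this does not depend on $D_0$. Let $\Omega_j$ be the set of points of $\Gamma_j$ at distance at least $2\varepsilon_j$ from $\partial\Gamma_j$ and from all the planes $\{t=t_n\}$. Then $|\Gamma_j\setminus\Omega_j|\lesssim\varepsilon_jr_j^{-\beta}$. Put
\[
\tilde G_j=\varphi_{\varepsilon_j}*(\one_{\Omega_j}G_j),
\]
where $\varphi_\varepsilon$ is a standard mollifier supported in the ball of radius $\varepsilon$. By Lemma~\ref{weak}~(\textit i),
\begin{equation}\label{high}
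\|G_j-\tilde G_j\|_{L^\infty}\lesssim r_j^{D_0-5p},\qquad
\|G_j-\tilde G_j\|_{H^{-2}}\lesssim r_j^{18(5p+1)}\,r_j^{D_0-5p}.
\end{equation}

The derivative of $\Phi(t,|h+b_j|^2,v)$ with respect to $b_j$ at $b_j=0$ is
\[
\Lambda(t)=2\Re h\;\partial_\rho\Phi(t,|h|^2,v).
\]
The support of $\tilde G_j$ lies in $\Gamma_j$, at distance at least $\varepsilon_j$ from the planes $\{t=t_n\}$. There \eqref{lower} and Proposition~\ref{ode} give $|\Lambda|\gtrsim r_j^{3/2}\varepsilon_j^{p-4}$. They also bound the derivatives of $\Lambda$ of order at most $8$ by $r_j^{-C(p)}$. Consequently
\[
b_j^+:=-\tilde G_j/\Lambda\qquad\text{satisfies}\qquad\|b_j^+\|_{W^{8,\infty}}\lesssim r_j^{D_0-C_1},
\]
where $C_1$ depends only on $p$. We fix $D_0\geqslant3(C_1+1)$. For large $J$ we then have $\|b_j^+\|_{W^{8,\infty}}\leqslant r_j^{2D_0/3}$.

\medskip
\emph{Step 2: the new remainder.} Set
\begin{align*}
Q_j&=\one_{\Gamma_j}\big(\Phi(t,|h+b_j|^2,v)-\Phi(t,|h|^2,v)-\Lambda b_j\big),\\
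R_j&=\one_{\Gamma_j}\big((v+z)^p-\Phi(t,|h+b_j|^2,v)\big),\\
F_j&=G_j-\tilde G_j+Q_j+R_j .
\end{align*}
The term $Q_j$ is at least quadratic in $b_j$, so $\|Q_j\|_{L^\infty}\lesssim r_j^{4D_0/3-5p}\leqslant r_j^{D_0+1}$. We also have $\|R_j\|_{L^\infty}\lesssim r_j^{-5p}$ and $\|R_j\|_{H^{-2}}\leqslant r_j^D$. With \eqref{high} and the choice of $D$, Lemma~\ref{kernel} gives
\begin{equation}\label{Fj}
\|E*F_j\|_{C^{1/4}(\{|t|\leqslant R\})}+\|\check E*F_j\|_{C^{1/4}(\{|t|\leqslant R\})}\lesssim_Rr_j^{D_0+1}.
\end{equation}
Define $w^+=-\sum_{j\geqslant J}E*F_j$ on $\Gamma$. Since $E*F_j$ vanishes for $t\leqslant r_{j+1}$, we get $|w^+|\lesssim t^{D_0+1}$. Also $\|w^+\|_{C^{1/4}(\Gamma)}\lesssim r_J$. Hence $(w^+,b^+)\in\mathcal K$ for large $J$.

\medskip
\emph{Step 3: conclusion.} By Proposition~\ref{real}~(\textit{ii}), each $b_j^+$ and each $F_j$ depends continuously on $(w,b)$ in $L^\infty$. By \eqref{Fj}, the series defining $w^+$ converges uniformly on $\mathcal K$. The map is therefore continuous, and the Schauder--Tychonoff theorem provides a fixed point. At this point $\Lambda b_j=-\tilde G_j$, so the sum defining $F_j$ telescopes:
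\[
F_j=\one_{\Gamma_j}\big((v+z+w)^p-\Phi(t,|h|^2,v)\big)=\one_{\Gamma_j}(u^p+v''),
\]
where we used \eqref{avg}.
\end{proof}

\subsection{The initial data and end of the proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
\emph{The case of $\R^2$.} Take $u$ from Proposition~\ref{fixed}, and put $T=r_J$. Let $s_0$ be the exponent given by Proposition~\ref{real} for $D=D(p)$.

Note that $v(T)=0$. Let $z^\flat$ be the smooth free wave with data $(0,v'(T)\chi)$ at time $T$, where $\chi\in C_c^\infty(\{|x|<3T\})$ equals $1$ for $|x|\leqslant2T$. The forward light cone of any point of $\Gamma$, cut at time $T$, lies in $\Gamma$. Moreover $\int E(t,x)\,\mathrm dx=t$ for $t>0$. The Taylor formula therefore gives, on $\Gamma\setminus\{0\}$,
\[
v(t)=(t-T)v'(T)+\int_t^T(t'-t)v''(t')\,\mathrm dt'=z^\flat+\check E*(\one_\Gamma v'').
\]
Define
\[
\mathbf z=z[b]+z^\flat-\sum_{j\geqslant J}(E-\check E)*F_j .
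\]
This is a free wave. It is $C^{s_0}$ on bounded time intervals, and for large $J$ its data at time $T$ are supported in $\{|x|<\frac14\}$. By Proposition~\ref{fixed}, on $\Gamma\setminus\{0\}$,
\[
u=v+z[b]+w=\mathbf z+\check E*(\one_\Gamma v'')-\sum_{j\geqslant J}\check E*F_j=\mathbf z-\check E*(\one_\Gamma u^p).
\]
Only finitely many $j$ contribute at a given point. This identity says that $u(T-t,x)$ is a strong solution of \eqref{SLW} on $\mathcal C_T$, with linear evolution $z(t,x)=\mathbf z(T-t,x)$.

We have $|u-v|\leqslant2$ on $\Gamma\setminus\{0\}$. By Proposition~\ref{ode}~(\textit{ii}),
\[
\sup_{I_j}|v|\simeq r_j^{-5},\qquad\int_{I_j}|v(t)|\,t^d\,\mathrm dt\simeq r_j^{d-4}\quad(d=2,3).
\]
This proves (\textit{ii}). By uniqueness in the cone, $T^*\leqslant T$.

\medskip
\emph{The other domains.} On $\T^2$ we periodize the data. The linear evolution is a locally finite sum of translates of $z$, and it is unchanged in $\mathcal C_T$. On $\T^3$ we regard these functions as independent of $x_3$; on such functions the Duhamel operators of dimensions $2$ and $3$ agree.

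On $\R^3$ we multiply the planar data by $\chi(x_3)$, where now $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. The linear evolution is $\chi z+\mathcal D(\chi''z)$, which equals $z$ in $\mathcal C_T$. It is $C^{s_0}$ on bounded time intervals, by the Kirchhoff formula
\[
\mathcal DG(t,x)=\frac1{4\pi}\int_0^t\int_{\mathbb S^2}\tau\,G(t-\tau,x+\tau\omega)\,\mathrm d\omega\,\mathrm d\tau .
\]
In each case the solution in $\mathcal C_T$ is the one constructed above.

\medskip
\emph{Sobolev regularity.} Let $z_\lambda$ be the Littlewood--Paley piece of $z$ at spatial frequency $\lambda\geqslant1$. On a bounded time interval $z$ has compact support, so $\|z_\lambda\|_{L^\infty_tL^q_x}\lesssim\lambda^{-s_0}$. The wave equation gives $\|\partial_t^2z_\lambda\|_{L^\infty_tL^q_x}\lesssim\lambda^{2-s_0}$. Interpolation in time gives $\|\partial_tz_\lambda\|_{L^\infty_tL^q_x}\lesssim\lambda^{1-s_0}$. Summing over dyadic $\lambda$ completes the proof of (\textit i).
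\end{proof}

\section{Proof of Corollaries~\ref{corweak} and~\ref{corproba}}\label{seccor}

\begin{proof}[Proof of Corollary~\ref{corweak}]
We use the data constructed above, so we may work on $\T^2$.

(\textit i) Let $\tilde u$ be such a solution. By the Sobolev embedding, $\tilde u\in L^\infty((0,T),L^q)$ for all $q<\infty$, so $\tilde u^p\in L^3((0,T)\times\T^2)$. Uniqueness for the linear equation gives $\tilde u=z-\mathcal D(\tilde u^p)$. Since $E\in L^{3/2}_{\mathrm{loc}}(\R^{1+2})$, the function $\tilde u$ is continuous and bounded on $[0,T]\times\T^2$. By Proposition~\ref{local}~(\textit{ii}) it equals $u$ on $\mathcal C_T$, which is impossible.

(\textit{ii}) The $u_n$ are global because their data are smooth and two-dimensional. Their linear evolutions converge uniformly to $z$ on $[0,T]\times\T^2$. By Proposition~\ref{local}~(\textit{iii}), $u_n\to u$ pointwise on $\mathcal C_T$. The Fatou lemma concludes the proof.
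\end{proof}

\begin{proof}[Proof of Corollary~\ref{corproba}]
Let $z_*$ be the linear evolution given by Theorem~\ref{main}, and put $R=\|z_*\|_{C^s([0,1]\times U)}+1$. Given $A$, choose a truncation of $\mathcal C_T$ on which the $L^1$ norm of the corresponding solution exceeds $A$. By Proposition~\ref{local}~(\textit{iii}), there is $\varepsilon\in(0,1)$ such that the same is true for every linear evolution within uniform distance $2\varepsilon$ of $z_*$. Let $z_{**}$ be a spatial Fej\'er mean of $z_*$ within uniform distance $\varepsilon$ of it. Its $C^s$ norm is at most $R-1$. It suffices to show that $\|z-z_{**}\|_{C^s}<\varepsilon$ with positive probability.

Split $z=z^{\leqslant M}+z^{>M}$ according to the spatial frequency. Uniformly for $X,X'\in[0,1]\times U$, as $M\to\infty$,
\[
\EE|z^{>M}(X)|^2=o(1),\qquad\EE|z^{>M}(X)-z^{>M}(X')|^2\leqslant o(1)\,|X-X'|^{2\min(s',1)}.
\]
The Kolmogorov criterion for Gaussian fields gives $\EE\|z^{>M}\|_{C^s}\to0$. Fix $M$ larger than the degree of $z_{**}$ and such that $\|z^{>M}\|_{C^s}<\varepsilon/2$ with positive probability. The independent variable $z^{\leqslant M}$ is a nondegenerate Gaussian vector in a finite-dimensional space containing $z_{**}$. Hence $\|z^{\leqslant M}-z_{**}\|_{C^s}<\varepsilon/2$ also has positive probability.
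\end{proof}

\appendix
\section{The wave kernel and negative Sobolev norms}\label{app}

\begin{lemma}\label{kernel}
Let $R\geqslant1$, and let $G\in L^\infty(\R^{1+2})$ have compact support in $\{|t|\leqslant R\}$. Then
\[
\|E*G\|_{C^{1/4}(\{|t|\leqslant R\})}+\|\check E*G\|_{C^{1/4}(\{|t|\leqslant R\})}\lesssim_R\|G\|_{L^\infty}^{17/18}\|G\|_{H^{-2}}^{1/18}.
\]
\end{lemma}

\begin{proof}
By symmetry we consider only $E$. We may replace it by $E_R=\chi(t)E$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-2R,2R]$. Writing $a=t-|x|$, we have
\[
|E_R|\lesssim t^{-1/2}a^{-1/2},\qquad|\nabla E_R|\lesssim t^{-1/2}a^{-3/2}\qquad\text{for }a>0.
\]
Let $|X_0|\leqslant1$. Use the first bound where $a\leqslant4|X_0|$ and the second elsewhere. This gives
\[
\|E_R(\cdot+X_0)-E_R\|_{L^1}\lesssim|X_0|^{1/2}.
\]
Hence $\|E_R*G\|_{C^{1/2}}\lesssim\|G\|_{L^\infty}$, which settles the case $\|G\|_{H^{-2}}\geqslant\|G\|_{L^\infty}$. In the other case we write, for $\varepsilon\leqslant1$,
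\begin{align*}
\|E_R*G\|_{L^\infty}&\leqslant\|E_R-\varphi_\varepsilon*E_R\|_{L^1}\|G\|_{L^\infty}+\|\varphi_\varepsilon*E_R\|_{H^2}\|G\|_{H^{-2}}\\
&\lesssim\varepsilon^{1/2}\|G\|_{L^\infty}+\varepsilon^{-4}\|G\|_{H^{-2}}.
\end{align*}
The choice $\varepsilon^{9/2}=\|G\|_{H^{-2}}/\|G\|_{L^\infty}$ gives the bound $\|G\|_{L^\infty}^{8/9}\|G\|_{H^{-2}}^{1/9}$. We conclude by interpolating with the $C^{1/2}$ estimate.
\end{proof}

\begin{lemma}\label{weak}
The following estimates hold on $\R^{1+2}$.
\begin{enumerate}
\item $\|G\|_{H^{-2}}\lesssim\|G\|_{L^1}$ and $\|G-\varphi_\varepsilon*G\|_{H^{-2}}\lesssim\varepsilon\|G\|_{L^2}$.
\item If $\Omega$ is a convex subset of a ball of radius $R$ and $k\in\R^3\setminus\{0\}$, then
\[
\|\one_\Omega\,c\,e^{ik\cdot X}\|_{H^{-2}}\lesssim_R|k|^{-1}\|c\|_{W^{1,\infty}(\Omega)}.
\]
\item Let $G$ be a centered random function supported in the unit ball, with $\EE|G(X)|^2\leqslant M^2$. Assume that $G(X)$ and $G(X')$ are independent unless $X-X'$ lies in one of four fixed slabs of width $\ell$. Then $\EE\|G\|_{H^{-2}}^2\lesssim M^2\ell$.
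\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (\textit i) is dual to the embedding $H^2(\R^3)\subset L^\infty$, and the second follows from the Plancherel theorem.

For (\textit{ii}), pair with a function in $H^2\subset H^1\cap L^\infty$ and integrate by parts once in the direction of $k$. The boundary term is admissible because $\partial\Omega$ has area $O(R^2)$.

For (\textit{iii}), recall that the kernel of $(1-\Delta)^{-2}$ on $\R^3$ is $e^{-|X|}/8\pi$. Therefore
\[
\EE\|G\|_{H^{-2}}^2\lesssim\iint\big|\EE\big[G(X)\overline{G(X')}\big]\big|\,\mathrm dX\,\mathrm dX'\lesssim M^2\ell .\qedhere
\]
\end{proof}

\end{document}
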